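\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A lower bound theorem for levels of\\ centrally symmetric point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

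\begin{document}
\maketitle

\begin{abstract}
We study lower bounds for face numbers of sublevels in the presence of central symmetry. Let $S=\{\pm p_1,\dots,\pm p_m\}\subset\R^d$ be a generic centrally symmetric point set. Let $f_{s,\leq k}(S)$ be the number of partitions of $S$ by oriented hyperplanes that have $s$ points on the hyperplane and at most $k$ points on its negative side (in the polar dual arrangement, these are the $(d-s)$-dimensional faces of level at most $k$).

We determine the exact minimum of $f_{s,\leq k}(S)$ for all $m\geq d\geq 1$, $0\leq s\leq d$, and $0\leq k\leq m-d$. In particular, $S$ has at least $2^d\binom{k+d}{d}$ $(\leq k)$-facets, and at least as many $(\leq k)$-sets as there are integer points in the $\ell_1$-ball of radius $k$ in $\R^d$. This extends to all levels the theorems of B\'ar\'any and Lov\'asz and of Stanley on centrally symmetric simplicial polytopes ($k=0$), and it extends to all dimensions the known bound in the plane.

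The key notion for the proof is a chain complex, supported on a sublevel, whose homology has the dimension of a partial sum of entries of the \emph{$h$-matrix}. The lower bound is, up to sign, the trace of the central symmetry on this homology.

As an application, we obtain sharp lower bounds for all expected face numbers of the convex hull of $n$ random points from an arbitrary centrally symmetric distribution that gives no mass to hyperplanes.
\end{abstract}

\section{Introduction}
\label{s:intro}

The $k$-facets and $k$-sets of a finite point set, and dually the levels of an arrangement, are a basic subject of discrete geometry, and the facets of a convex polytope are the special case $k=0$; see \cite[Ch.~11]{Matousek} and \cite{Wagner} for background. Many extremal theorems about polytopes therefore raise a corresponding question about $(\leq k)$-facets.

For instance, a $d$-polytope has at least $d+1$ facets. Correspondingly, $n$ points in general position in the plane have at least $3\binom{k+2}{2}$ $(\leq k)$-edges if $k<(n-2)/2$ \cite{AF,LVWW}, and $n$ such points in $\R^d$ have at least $(d+1)\binom{k+d}{d}$ $(\leq k)$-facets if $k<\lfloor n/(d+1)\rfloor$ \cite{AGOR}.

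Central symmetry forces exponentially more faces. B\'ar\'any and Lov\'asz \cite{BL} proved in 1982 that a centrally symmetric simplicial $d$-polytope has at least $2^d$ facets. Stanley \cite{Stanley} showed that its $h$-vector satisfies $h_j\geq\binom dj$, so that the cross-polytope minimizes every face number. For higher levels, the planar case was settled by \'Abrego, Dandurand, and Fern\'andez-Merchant \cite{ADF} in their determination of the centrally symmetric rectilinear crossing number of the complete graph. To our knowledge, the minimum has remained unknown for $d\geq3$ and $k\geq1$. Here, we determine it in all dimensions, for all sublevels up to the middle, and for faces of every dimension.

\subsection{Centrally Symmetric Point Sets and Their Sublevels}
\label{sec:results}

Throughout, let $m\geq d\geq1$, and let $S=\{\pm p_1,\dots,\pm p_m\}\subset\R^d$ be a set of $2m$ distinct points. A hyperplane through the origin and $p_1,\dots,p_{d-1}$ contains $2(d-1)$ points of $S$, so the usual notion of general position has to be adapted. We call $S$ \emph{generic} if
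\begin{enumerate}
\item[(G1)] any $d$ of the vectors $p_1,\dots,p_m$ are linearly independent, and
\item[(G2)] every affine hyperplane that avoids the origin contains at most $d$ points of $S$.
\end{enumerate}
A \emph{dissection} of $S$ is an ordered partition $S=S_-\sqcup S_0\sqcup S_+$ according to the signs of a non-zero affine function on $\R^d$. Its \emph{level} is $|S_-|$.

\begin{definition}[Face numbers of sublevels]
Let $f_{s,t}(S)$ be the number of dissections of $S$ with $|S_0|=s$ and $|S_-|=t$, and let $f_{s,\leq k}(S):=\sum_{t\leq k}f_{s,t}(S)$. Thus, $f_{d,\leq k}(S)$ counts the \emph{$(\leq k)$-facets} of $S$, and $f_{0,\leq k}(S)$ counts its \emph{$(\leq k)$-sets}, the empty set included.
\end{definition}

\begin{theorem}[Lower Bound Theorem for Centrally Symmetric Sublevels]
\label{thm:f}
Let $S\subset\R^d$ be a generic centrally symmetric set of $2m$ points. Then, for $0\leq s\leq d$ and $0\leq k\leq m-d$,
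\begin{equation}
\label{eq:f-bound}
f_{s,\leq k}(S)\;\geq\;2^s\binom ds\sum_{a=0}^{k}\binom{d-s}{a}\binom{k-a+d}{d}.
\end{equation}
For all $m\geq d\geq1$, there is such a set for which equality holds for all $s$ and $k$ simultaneously.
\end{theorem}

The right-hand side of \eqref{eq:f-bound} is the coefficient of $x^sy^k$ in $(1+2x+y)^d/(1-y)^{d+1}$. The two extreme values of $s$ give
\[
f_{d,\leq k}(S)\geq 2^d\binom{k+d}{d}
\qquad\text{and}\qquad
f_{0,\leq k}(S)\geq\bigl|\{z\in\mathbf Z^d\colon \|z\|_1\leq k\}\bigr|.
\]

\begin{remark}
The range $k\leq m-d$ is the natural one. Hyperplanes through the origin bisect $S$. Each of the other $2^d\binom md$ hyperplanes spanned by $S$ has at most $m-d$ points on the side away from the origin, so all of them are counted by $f_{d,\leq m-d}(S)$.
\end{remark}

As for polytopes, Theorem~\ref{thm:f} is a consequence of a stronger statement about $h$-numbers. These were extended to levels by Mulmuley \cite{Mulmuley}. We write the definition in the polynomial form that Streltsova and Wagner \cite{SW} use for the closely related $g$-matrix.

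\begin{definition}[$h$-matrix]
\label{def:h}
The numbers $h_{j,t}=h_{j,t}(S)$, for $0\leq j\leq d$ and $0\leq t\leq m-d$, are defined by
\begin{equation}
\label{eq:f-h}
\sum_{s,t}f_{s,t}(S)\,x^sy^t\;\equiv\;\sum_{j,t}h_{j,t}\,(x+y)^j(1+x)^{d-j}y^t \pmod{y^{m-d+1}}.
\end{equation}
We set $h_{j,\leq k}(S):=\sum_{t\leq k}h_{j,t}(S)$.
\end{definition}

The polynomials $x^j(1+x)^{d-j}$, $0\leq j\leq d$, are linearly independent, so \eqref{eq:f-h} has at most one solution, by induction on $t$. Lemma~\ref{lem:h} exhibits this solution. The numbers $h_{j,0}$ form the $h$-vector of the simplicial polytope $\conv(S)$.

\begin{theorem}
\label{thm:h}
Let $S\subset\R^d$ be a generic centrally symmetric set of $2m$ points. Then, for $0\leq j\leq d$ and $0\leq k\leq m-d$,
\begin{equation}
\label{eq:h-bound}
h_{j,\leq k}(S)\;\geq\;\binom dj\binom{k+d}{d},
\end{equation}
and the difference between the two sides is even.
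\end{theorem}

\begin{remark}
For $k=0$, this is Stanley's inequality. His proof computes the trace of the central symmetry on an Artinian reduction of the face ring, and we also argue with a trace. What has to be supplied for $k\geq1$ is a vector space of dimension $h_{j,\leq k}(S)$ on which the symmetry acts.

We obtain it as the homology of the $(\leq k)$-sublevel with coefficients in a tensor product of an exterior power and a space of polynomials. Each factor has a precedent. Exterior powers as coefficients on the faces of a polytope appear in Ishida's complex, see \cite{Oda}. The polynomial factor is modelled on the cellular complexes that Novik, Postnikov, and Sturmfels \cite{NPS} attach to arrangements. We choose the dimensions of the two factors so that, at every vertex that $h_{j,\leq k}(S)$ does not count, one of them is acyclic (Lemma~\ref{lem:local}).
\end{remark}

\subsection{Random Polytopes and Sylvester's Problem}
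\label{sec:random-intro}

Let us call a probability distribution $\mu$ on $\R^d$ \emph{admissible} if it is invariant under $p\mapsto-p$ and gives measure zero to every affine hyperplane. Let $X_1,X_2,\dots$ be independent points with distribution $\mu$, and let $N_s(n,\mu)$ be the expected number of faces with $s$ vertices of the polytope $\conv\{X_1,\dots,X_n\}$, which is almost surely simplicial.

For distributions with heavy tails, these numbers can remain bounded as $n\to\infty$ \cite{Carnal,Dwyer}. Theorem~\ref{thm:h} tells us exactly how small they can be, for each $n$. Let
\[
\beta(n,d):=2^{1-n}\sum_{i\geq d-1}\binom{n-1}{i}
\]
be the probability of at least $d-1$ heads in $n-1$ tosses of a fair coin.

\begin{theorem}
\label{thm:random}
For $n\geq d+1$ and $1\leq s\leq d$,
\begin{equation}
\label{eq:random}
\inf_\mu N_s(n,\mu)\;=\;2^s\binom ds\,\beta(n,d)+\binom ns\bigl(1-\beta(n-s,d-s)\bigr),
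\end{equation}
where $\mu$ ranges over all admissible distributions on $\R^d$.
\end{theorem}

Sylvester's problem asks for the probability that $d+2$ random points are in convex position. Without symmetry, the infimum of this probability is unknown even for $d=2$, where it is the rectilinear crossing constant of complete graphs \cite{ScW}. In the symmetric case, the answer in every dimension is as follows.

\begin{corollary}
\label{cor:sylvester}
If $\mu$ is admissible, then $X_1,\dots,X_{d+2}$ are in convex position with probability at least $1-2^{1-d}$. This constant is best possible.
\end{corollary}

Section~\ref{sec:slabs} describes the dual arrangement and the extremal sets, and derives Theorem~\ref{thm:f} from Theorem~\ref{thm:h}. In Section~\ref{sec:complex}, we construct the chain complex and prove Theorem~\ref{thm:h}. Theorem~\ref{thm:random} and Corollary~\ref{cor:sylvester} are proved in Section~\ref{sec:random}.

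\section{Arrangements of Slabs and Steep Configurations}
\label{sec:slabs}

Let $S$ be generic. The \emph{polar dual arrangement} $\arr(S)$ consists of the $2m$ hyperplanes $\{u\in\R^d\colon\ip qu=1\}$, $q\in S$, which bound the $m$ slabs $|\ip{p_i}{u}|\leq1$. We take faces of $\arr(S)$ to be relatively open. For a face $F$ and any point $u\in F$, define
\[
Z(F):=\{i\in[m]\colon|\ip{p_i}{u}|=1\},\qquad
A(F):=\{i\in[m]\colon|\ip{p_i}{u}|>1\}.
\]
We call $|A(F)|$ the \emph{level} of $F$. By (G2), we have $|Z(F)|\leq d$, and by (G1), $\dim F=d-|Z(F)|$. In particular, the vertices correspond bijectively to the choices of a $d$-element set $Z\subseteq[m]$ together with points $q_i\in\{p_i,-p_i\}$, $i\in Z$. Every vertex has level at most $m-d$.

\begin{lemma}
\label{lem:duality}
Let $t\leq m-d$. Then $f_{s,t}(S)$ is the number of faces $F$ of $\arr(S)$ with $|Z(F)|=s$ and $|A(F)|=t$, and all of these faces are bounded.
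\end{lemma}

\begin{proof}
Consider a non-zero affine function $q\mapsto\xi-\ip qu$. Its values at $p_i$ and $-p_i$ add up to $2\xi$. If $\xi<0$, it is therefore negative at $m$ or more points of $S$. If $\xi=0$, it is negative at $m-d+1$ or more points, by (G1). Hence a dissection of level $t\leq m-d$ has $\xi>0$, and we may assume $\xi=1$. Two points $u$ then give the same dissection iff they lie in the same face $F$, and $|S_0|=|Z(F)|$, $|S_-|=|A(F)|$.

An unbounded face contains a ray, with direction $r\neq0$, say. By (G1), $\ip{p_i}{r}\neq0$ for at least $m-d+1$ indices $i$, and all of these belong to $A(F)$.
\end{proof}

Fix a vector $c\in\R^d$ such that the \emph{height} $\ip cu$ takes distinct values at the vertices of $\arr(S)$. Let $v$ be a vertex, given by points $q_i\in\{p_i,-p_i\}$, $i\in Z(v)$. The functions $z_i(u):=1-\ip{q_i}{u}$ are affine coordinates centered at $v$, so we can write
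\begin{equation}
\label{eq:height}
\ip cu=\ip cv+\sum_{i\in Z(v)}c_i\,z_i(u).
\end{equation}
The $i$-th coordinate axis contains a second vertex, obtained by replacing $q_i$ with $-q_i$. Hence $c_i\neq0$. We define
\[
I(v):=\{i\in Z(v)\colon c_i>0\},\qquad J(v):=\{i\in Z(v)\colon c_i<0\},
\]
and we call $|J(v)|$ the \emph{index} of $v$.

For $I'\subseteq I(v)$ and $J'\subseteq J(v)$, let $F_v(I',J')$ be the face that is given near $v$ by $z_i>0$ for $i\in I'$, $z_i<0$ for $i\in J'$, and $z_i=0$ for all other $i\in Z(v)$.

\begin{observation}
\label{obs:sweep}
By \eqref{eq:height}, the faces $F_v(I',J')$ are precisely those whose closure has $v$ as its lowest point. Thus, every bounded face is of the form $F_v(I',J')$ for a unique triple $(v,I',J')$. Moreover,
\begin{equation}
\label{eq:ZA}
Z(F_v(I',J'))=Z(v)\setminus(I'\cup J'),\qquad A(F_v(I',J'))=A(v)\sqcup J'.
\end{equation}
\end{observation}

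The next lemma is Mulmuley's interpretation of the $h$-matrix \cite{Mulmuley} in our setting.

\begin{lemma}
\label{lem:h}
The entry $h_{j,t}(S)$ is the number of vertices of $\arr(S)$ of index $j$ and level $t$. Moreover, $h_{j,t}(S)=h_{d-j,t}(S)$.
\end{lemma}

\begin{proof}
Let $v$ have index $j$ and level $t$. By \eqref{eq:ZA}, the sum of the monomials $x^{|Z(F)|}y^{|A(F)|}$ over the faces $F=F_v(I',J')$ is $(x+y)^j(1+x)^{d-j}y^t$. Summing over all $v$ counts every face of level at most $m-d$ exactly once, by Lemma~\ref{lem:duality} and Observation~\ref{obs:sweep}. This gives \eqref{eq:f-h}. Finally, the vertex $-v$ has the same level as $v$, and $J(-v)=I(v)$.
\end{proof}

\begin{example}[Steep Configurations]
\label{ex:steep}
Let $a_1,\dots,a_m\in\R^d$ be vectors, any $d$ of which are linearly independent, and let $\eta_1>\dots>\eta_m$ be real numbers. Set $p_i:=e^{\lambda\eta_i}a_i$. We claim that, for all sufficiently large $\lambda$, the set $S=\{\pm p_1,\dots,\pm p_m\}$ is generic and
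\begin{equation}
\label{eq:steep}
h_{j,t}(S)=\binom dj\binom{t+d-1}{d-1}\qquad(0\leq j\leq d,\ 0\leq t\leq m-d).
\end{equation}

Fix a $d$-element set $Z\subseteq[m]$ with largest element $l$, and fix signs $\sigma_i\in\{-1,+1\}$, $i\in Z$. Let $v$ be the solution of $\ip{\sigma_ip_i}{v}=1$, $i\in Z$. As $\lambda\to\infty$, the vector $e^{\lambda\eta_l}v$ converges to a non-zero vector $v_\infty$ that is orthogonal to $a_i$ for all $i\in Z\setminus\{l\}$. Consequently, $\ip{a_i}{v_\infty}\neq0$ for $i\notin Z$, and for these $i$,
\[
|\ip{p_i}{v}|=e^{\lambda(\eta_i-\eta_l)}\bigl(|\ip{a_i}{v_\infty}|+o(1)\bigr).
\]
This tends to $\infty$ if $i<l$, and to $0$ if $i>l$. Hence, for large $\lambda$, condition (G2) holds and $v$ has level $l-d$, whatever the signs $\sigma_i$ are.

Write $c=\sum_{i\in Z}\gamma_ip_i$. Then $c_i=-\sigma_i\gamma_i$ in \eqref{eq:height}, so exactly $\binom dj$ of the $2^d$ choices of signs give index $j$. Since there are $\binom{t+d-1}{d-1}$ sets $Z$ with $l=t+d$, we obtain \eqref{eq:steep}. Summing over $t\leq k$ shows that $S$ attains equality in \eqref{eq:h-bound} for all $j$ and $k$.
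\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:f}, assuming Theorem~\ref{thm:h}]
Multiply \eqref{eq:f-h} by $1/(1-y)$. For $k\leq m-d$, this shows that $f_{s,\leq k}(S)$ is the coefficient of $x^sy^k$ in
\[
\sum_{j=0}^d\sum_{t=0}^{m-d}h_{j,\leq t}(S)\,(x+y)^j(1+x)^{d-j}y^t .
\]
The polynomials $(x+y)^j(1+x)^{d-j}y^t$ have non-negative coefficients. By \eqref{eq:h-bound}, the number $f_{s,\leq k}(S)$ is therefore at least the coefficient of $x^sy^k$ in
\[
\sum_{j=0}^d\binom dj(x+y)^j(1+x)^{d-j}\cdot\sum_{t\geq0}\binom{t+d}{d}y^t=\frac{(1+2x+y)^d}{(1-y)^{d+1}},
\]
which is the right-hand side of \eqref{eq:f-bound}. Equality holds for the sets of Example~\ref{ex:steep}.
\end{proof}

\section{A Chain Complex for Sublevels}
\label{sec:complex}

In this section, we fix $S$ and integers $0\leq j\leq d$ and $0\leq k\leq m-d$. All vector spaces are real.

\subsection{The Coefficient Spaces}
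\label{sec:coefficients}

Let $\Sigma$ be the set of faces of $\arr(S)$ of level at most $k$. If a face $G$ lies in the closure of a face $F$, then
\begin{equation}
\label{eq:monotone}
A(G)\subseteq A(F)\qquad\text{and}\qquad A(F)\cup Z(F)\subseteq A(G)\cup Z(G).
\end{equation}
By the first inclusion and Lemma~\ref{lem:duality}, the members of $\Sigma$ are the open cells of a polytopal complex.

We need two auxiliary configurations, neither of which depends on the geometry of $S$. Let $E:=\R^{k+d}$ and $R:=\R[w_0,\dots,w_j]$. We write $R_\ell$ for the space of homogeneous polynomials of degree $\ell$, with $R_\ell=0$ for $\ell<0$. For $i\in[m]$, let
\[
e_i:=(1,i,i^2,\dots,i^{k+d-1})\in E,\qquad b_i:=w_0+iw_1+\dots+i^jw_j\in R_1 .
\]
By Vandermonde's determinant, any $k+d$ or fewer of the vectors $e_i$ are linearly independent, and so are any $j+1$ or fewer of the forms $b_i$. For $A\subseteq[m]$, let $b_A:=\prod_{i\in A}b_i$.

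\begin{definition}[Coefficient spaces]
\label{def:M}
For $F\in\Sigma$, let
\[
E_F:=E/\lin\{e_i\colon i\in A(F)\cup Z(F)\},\qquad
W_F:=b_{A(F)}\cdot R_{k-|A(F)|}\subseteq R_k,
\]
and
\[
M_F:=\Lambda^{d-j}(E_F)\otimes W_F .
\]
\end{definition}

If $G$ lies in the closure of $F\in\Sigma$, then \eqref{eq:monotone} gives a projection $E_F\to E_G$ and an inclusion $W_F\subseteq W_G$. These induce a linear map $\rho_{F,G}\colon M_F\to M_G$, and $\rho_{G,H}\circ\rho_{F,G}=\rho_{F,H}$.

Every $F\in\Sigma$ equals $F_v(I',J')$ for a unique triple $(v,I',J')$. We orient $F$ by the directions of its edges at $v$: first those indexed by $I'$, then those indexed by $J'$, each group in increasing order. Let $[F:G]\in\{-1,+1\}$ denote the incidence number of $F$ and a facet $G$ of $F$.

\begin{definition}[The complex $C$]
Let $C_i:=\bigoplus_{F\in\Sigma,\ \dim F=i}M_F$. Define $\partial\colon C_i\to C_{i-1}$ on the summand $M_F$ by
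\[
\partial:=\sum_{G\text{ facet of }F}[F:G]\,\rho_{F,G}.
\]
\end{definition}

The component of $\partial^2$ from $M_F$ to $M_H$ is $\bigl(\sum_G[F:G][G:H]\bigr)\rho_{F,H}=0$. Thus, $C=(C_*,\partial)$ is a chain complex.

\subsection{Homology by Sweeping}
\label{sec:homology}

Let $v_1,v_2,\dots,v_N$ be the vertices in $\Sigma$, in order of decreasing height. Let $C^{(r)}\subseteq C$ be the sum of the spaces $M_F$ over the faces $F\in\Sigma$ whose lowest vertex is one of $v_1,\dots,v_r$. The lowest vertex of a facet of $F$ is at least as high as that of $F$, so
\[
0=C^{(0)}\subseteq C^{(1)}\subseteq\dots\subseteq C^{(N)}=C
\]
is a filtration by subcomplexes. For $v=v_r$, we write $C(v):=C^{(r)}/C^{(r-1)}$.

Fix a vertex $v\in\Sigma$, abbreviate $A=A(v)$, $I=I(v)$, $J=J(v)$, and let $\ell:=k-|A|\geq0$. By \eqref{eq:ZA}, the face $F=F_v(I',J')$ satisfies
\[
A(F)\cup Z(F)=A\cup J\cup(I\setminus I'),\qquad A(F)=A\cup J'.
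\]
Thus, $E_F$ depends only on $I'$, and $W_F$ depends only on $J'$. We have $M_F=L_{I'}\otimes K_{J'}$, where
\[
L_{I'}:=\Lambda^{d-j}\bigl(E/\lin\{e_i\colon i\in A\cup J\cup(I\setminus I')\}\bigr),\qquad
K_{J'}:=b_Ab_{J'}\cdot R_{\ell-|J'|}.
\]
Note that $K_{J'}=0$ precisely when $F_v(I',J')\notin\Sigma$.

Let $L:=\bigoplus_{I'\subseteq I}L_{I'}$, with $L_{I'}$ in degree $|I'|$. We make $L$ a chain complex by taking the alternating sum of the projections $L_{I'}\to L_{I'\setminus\{i\}}$, over $i\in I'$ in increasing order. In the same way, the inclusions $K_{J'}\subseteq K_{J'\setminus\{i\}}$ make $K:=\bigoplus_{J'\subseteq J}K_{J'}$ a chain complex.

The facets of $F_v(I',J')$ that have the same lowest vertex $v$ arise by omitting one element of $I'\cup J'$. With our orientations, omitting the $r$-th edge direction gives incidence number $(-1)^r$. Therefore, up to a global sign of the differential,
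\begin{equation}
\label{eq:tensor}
C(v)=L\otimes K .
\end{equation}

\begin{lemma}
\label{lem:factors}
Let $\delta:=|J|-j$.
\begin{enumerate}
\item The homology of $L$ is concentrated in degree $|I|$ and has dimension $\binom{\ell}{\delta}$. In particular, it vanishes unless $0\leq\delta\leq\ell$.
\item If $\delta=0$, then the homology of $K$ is one-dimensional and lies in degree $0$. If $\delta\geq1$, then it has total dimension $\binom{\delta-1}{\ell}$.
\end{enumerate}
\end{lemma}

Both parts are short computations with Koszul complexes, which we give in Appendix~\ref{app:factors}.

\begin{lemma}
\label{lem:local}
If $v\in\Sigma$ has index $j$, then the homology of $C(v)$ is one-dimensional and lies in degree $d-j$. Otherwise, $C(v)$ is acyclic.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor} and the K\"unneth formula, $H_*(C(v))\cong H_*(L)\otimes H_*(K)$. We apply Lemma~\ref{lem:factors}. If $\delta<0$ or $\delta>\ell$, then $L$ is acyclic. If $1\leq\delta\leq\ell$, then $K$ is acyclic. If $\delta=0$, then both factors are one-dimensional, in degrees $|I|=d-j$ and $0$, respectively.
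\end{proof}

\begin{proposition}
\label{prop:homology}
The homology of $C$ is concentrated in degree $d-j$, and
\[
\dim H_{d-j}(C)=h_{j,\leq k}(S).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, each quotient $C^{(r)}/C^{(r-1)}$ has homology only in degree $d-j$. By induction on $r$ and the long exact sequence of a pair, the same holds for $C^{(r)}$, and the dimensions add up. Hence $\dim H_{d-j}(C)$ is the number of vertices of index $j$ in $\Sigma$. By Lemma~\ref{lem:h}, this number is $h_{j,\leq k}(S)$.
\end{proof}

\subsection{The Trace of the Central Symmetry}
\label{sec:trace}

The central symmetry does not respect the filtration, but it acts on the complex $C$ as a whole.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
The map $u\mapsto-u$ permutes the faces in $\Sigma$, and $A(-F)=A(F)$, $Z(-F)=Z(F)$. Hence $M_{-F}=M_F$ and $\rho_{-F,-G}=\rho_{F,G}$.

Let $\epsilon(F)=+1$ if the map $F\to-F$ preserves the chosen orientations, and $\epsilon(F)=-1$ otherwise. Then
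\[
\epsilon(F)\,\epsilon(-F)=1\qquad\text{and}\qquad \epsilon(F)\,[-F:-G]=\epsilon(G)\,[F:G].
\]
Define $\tau\colon C\to C$ by mapping the summand $M_F$ to the summand $M_{-F}$ by $\epsilon(F)$ times the identity. The two equations say that $\tau$ is an involution and a chain map.

Only faces with $F=-F$ contribute to the trace of $\tau$ on $C_i$. By convexity, such a face contains the origin, so it is the central cell $F_0$, the intersection of the open slabs. This cell has dimension $d$, and $\epsilon(F_0)=(-1)^d$ and $A(F_0)=Z(F_0)=\emptyset$. Therefore,
\[
\sum_i(-1)^i\tr(\tau\mid C_i)=\dim M_{F_0}=\dim\Lambda^{d-j}(E)\cdot\dim R_k
=\binom{k+d}{d-j}\binom{k+j}{j}=\binom dj\binom{k+d}{d}.
\]
By the Hopf trace formula and Proposition~\ref{prop:homology}, it follows that
\[
(-1)^{d-j}\tr\bigl(\tau\mid H_{d-j}(C)\bigr)=\binom dj\binom{k+d}{d}.
\]
An involution has only the eigenvalues $\pm1$. So the dimension of $H_{d-j}(C)$, which is $h_{j,\leq k}(S)$, exceeds the absolute value of the trace by a non-negative even integer.
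\end{proof}

\section{Random Signs and Expected Face Numbers}
\label{sec:random}

Following Wendel \cite{Wendel}, we first fix the points up to sign and choose only the signs at random. Let $n\geq d+1$, and let $S=\{\pm p_1,\dots,\pm p_n\}$ be generic. For $\varepsilon\in\{-1,+1\}^n$, the points $\varepsilon_ip_i$ are in affine general position, by (G1) and (G2). Thus, $Q_\varepsilon:=\conv\{\varepsilon_1p_1,\dots,\varepsilon_np_n\}$ is a simplicial $d$-polytope. Define
\[
\psi(t):=2^{-d-t}\quad(0\leq t<n-d),\qquad\psi(n-d):=2^{1-n}.
\]

\begin{lemma}
\label{lem:signs}
Let $\varepsilon$ be uniformly distributed, and let $1\leq s\leq d$. The expected number of faces of $Q_\varepsilon$ with $s$ vertices is
\begin{equation}
\label{eq:signs}
\sum_{j=0}^d\binom{j}{d-s}\sum_{t=0}^{n-d}\psi(t)\,h_{j,t}(S)\;+\;\binom ns\bigl(1-\beta(n-s,d-s)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the pointed cone
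\[
D_\varepsilon:=\{(\xi,u)\in\R\times\R^d\colon \xi-\ip{\varepsilon_ip_i}{u}\geq0\text{ for all }i\in[n]\}.
\]
The faces of $Q_\varepsilon$ with $s$ vertices correspond to the closed faces of $D_\varepsilon$ on which exactly $s$ of the defining inequalities are tight throughout. Choose $c$ as in Section~\ref{sec:slabs}, and let $\pi(\xi,u):=(\xi,\ip cu)\in\R^2$. We call a face of $D_\varepsilon$ \emph{axial} if it contains a non-zero vector of $\ker\pi=\{0\}\times c^\perp$. We count axial and non-axial faces separately.

\emph{Axial faces.} The coefficients $c_i$ in \eqref{eq:height} are non-zero, so $c$ is not in the span of any $d-1$ of the vectors $p_i$. Hence the restrictions of any $d-1$ of the forms $\ip{p_i}{\cdot}$ to $c^\perp$ are linearly independent. It follows that an $s$-element set $Z\subseteq[n]$ is the set of tight inequalities of an axial face iff there is a non-zero $u\in c^\perp$ with
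\[
\ip{p_i}{u}=0\quad(i\in Z),\qquad\ip{\varepsilon_ip_i}{u}<0\quad(i\notin Z).
\]
Indeed, at most $d-2$ of the forms vanish at a non-zero $u\in c^\perp$, and they are independent, so a solution with weak inequalities can be perturbed to one with strict inequalities.

No such $u$ exists if $s\geq d-1$. If $s\leq d-2$, the equations define a subspace of dimension $d-1-s$. By Schl\"afli's formula (see \cite{Wendel}), the remaining $n-s$ hyperplanes, which are in general position, cut this subspace into $2\sum_{i=0}^{d-2-s}\binom{n-s-1}{i}$ open cones. Each cone corresponds to one of the $2^{n-s}$ choices of $(\varepsilon_i)_{i\notin Z}$. In both cases, $Z$ gives an axial face with probability $1-\beta(n-s,d-s)$. This accounts for the second term of \eqref{eq:signs}.

\emph{Non-axial faces.} By (G1), no facet hyperplane of $Q_\varepsilon$ contains the origin. So every extreme ray of $D_\varepsilon$ is spanned by a vector $r=\pm(1,v)$, where $v$ is a vertex of $\arr(S)$. Define a linear function on $\R\times\R^d$ by $\Delta_r(y):=\det(\pi(r),\pi(y))$. By \eqref{eq:height},
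\[
\Delta_r(\xi,u)=\pm\sum_{i\in Z(v)}c_i\,\bigl(\xi-\ip{\varepsilon_ip_i}{u}\bigr).
\]
We say that a face \emph{starts at} $r$ if it contains $r$ and $\Delta_r\geq0$ on it.

The faces containing $r$ are obtained by releasing an arbitrary subset $Z'\subseteq Z(v)$ of the $d$ tight inequalities. By the formula for $\Delta_r$, such a face starts at $r=(1,v)$ iff $Z'\subseteq I(v)$, and it starts at $r=-(1,v)$ iff $Z'\subseteq J(v)$. In either case, $\Delta_r$ vanishes on the face only along the ray spanned by $r$. Since $\Delta_r$ vanishes on $\ker\pi$ and $r\notin\ker\pi$, the face is not axial.

Conversely, let $\Phi$ be a non-zero face that is not axial. Then $\pi(\Phi)$ is a pointed cone in the plane, generated by the images of the extreme rays of $\Phi$. If $r$ spans an extreme ray whose image comes first in counterclockwise order, then $\Phi$ starts at $r$. If $\Phi$ also starts at $r'$, then $\Delta_r(r')=-\Delta_{r'}(r)$ forces $\Delta_r(r')=0$, hence $r'=r$. So every non-axial face starts at exactly one extreme ray.

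Now let $v$ be a vertex of $\arr(S)$ of index $j$ and level $t$. The vector $(1,v)$ spans an extreme ray of $D_\varepsilon$ iff the signs $\varepsilon_i$, $i\in Z(v)\cup A(v)$, take prescribed values. This happens with probability $2^{-d-t}$, and then $\binom{d-j}{d-s}$ of the faces to be counted start at $(1,v)$.

The vector $-(1,v)$ spans an extreme ray iff $t=n-d$ and all $n$ signs take prescribed values. For $t=n-d$, this happens with probability $2^{-n}$, and then $\binom{j}{d-s}$ of the faces to be counted start at $-(1,v)$. Summing over $v$ and using $h_{j,t}=h_{d-j,t}$ gives the first term of \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\mu$ be admissible. Almost surely, $S=\{\pm X_1,\dots,\pm X_n\}$ is generic. Multiplying the points $X_i$ by independent uniform signs does not change their joint distribution, so $N_s(n,\mu)$ is the expectation of \eqref{eq:signs}.

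The sequence $\psi$ is non-increasing. Setting $\psi(n-d+1):=0$, summing by parts, and applying Theorem~\ref{thm:h}, we get
\begin{equation}
\label{eq:abel}
\sum_{t=0}^{n-d}\psi(t)\,h_{j,t}(S)=\sum_{k=0}^{n-d}\bigl(\psi(k)-\psi(k+1)\bigr)h_{j,\leq k}(S)\;\geq\;\binom dj\sum_{t=0}^{n-d}\psi(t)\binom{t+d-1}{d-1}.
\end{equation}
For $t<n-d$, the term $\psi(t)\binom{t+d-1}{d-1}$ is the probability that the $d$-th head of a fair coin occurs at toss $t+d$. The term with $t=n-d$ is the probability of exactly $d-1$ heads in $n-1$ tosses. So the last sum in \eqref{eq:abel} equals $\beta(n,d)$. Since
\[
\sum_j\binom{j}{d-s}\binom dj=2^s\binom ds,
\]
the number $N_s(n,\mu)$ is at least the right-hand side of \eqref{eq:random}.

For the reverse inequality, let $\mu_\lambda$, $\lambda>0$, be the distribution of $e^{\lambda Y}U$, where $U$ is uniform on the unit sphere and $Y$ is independent of $U$ and uniform on $[0,1]$. This distribution is admissible. Take $n$ independent copies $(U_i,Y_i)$. Almost surely, any $d$ of the $U_i$ are linearly independent and the $Y_i$ are distinct. By Example~\ref{ex:steep}, equality then holds in \eqref{eq:abel} for all sufficiently large $\lambda$. By bounded convergence, $N_s(n,\mu_\lambda)$ tends to the right-hand side of \eqref{eq:random} as $\lambda\to\infty$.
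\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sylvester}]
The convex hull of $d+2$ points in general position has $d+2$ vertices if the points are in convex position, and $d+1$ vertices otherwise. So the probability of convex position is $N_1(d+2,\mu)-(d+1)$. We have
\[
\beta(d+2,d)=\frac{d^2+3d+4}{2^{d+2}},\qquad \beta(d+1,d-1)=\frac{d^2+d+2}{2^{d+1}}.
\]
Thus, for $n=d+2$ and $s=1$, the right-hand side of \eqref{eq:random} is
\[
d+2+\frac{d(d^2+3d+4)-(d+2)(d^2+d+2)}{2^{d+1}}=d+2-2^{1-d}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:factors}}
\label{app:factors}

We keep the notation of Section~\ref{sec:homology}. Thus, $A$, $I$, $J$ are disjoint subsets of $[m]$ with
\[
|A|=k-\ell,\qquad |J|=j+\delta,\qquad |I|=d-j-\delta .
\]
We use the following standard properties of Koszul complexes.
\begin{itemize}
\item The Koszul complex of a sequence that contains a unit is acyclic.
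\item Up to isomorphism, the Koszul complex of a sequence of linear forms is unchanged by an invertible linear substitution of the sequence.
\item The Koszul complex of linearly independent linear forms in a polynomial ring has homology only in degree $0$, where it is the quotient by the ideal that they generate.
\end{itemize}

\paragraph{The complex $L$.}
Since $|A\cup I\cup J|=k+d-\ell\leq k+d$, the vectors $e_i$, $i\in A\cup I\cup J$, are linearly independent. Extend them to a basis of $E$ by vectors $g_1,\dots,g_\ell$. Then $L_{I'}$ has a basis consisting of the images of the wedge products
\[
e_X\wedge g_Y,\qquad X\subseteq I',\quad Y\subseteq[\ell],\quad |X|+|Y|=d-j .
\]
The projection $L_{I'}\to L_{I'\setminus\{i\}}$ sends $e_X\wedge g_Y$ to $0$ if $i\in X$, and to the basis element of the same name otherwise. Hence $L$ is a direct sum of subcomplexes $L^{X,Y}$, one for each pair with $X\subseteq I$, $Y\subseteq[\ell]$, and $|X|+|Y|=d-j$.

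The subcomplex $L^{X,Y}$ has one generator for each set $I'$ with $X\subseteq I'\subseteq I$. Up to the signs of these generators and a shift of degrees by $|X|$, it is the Koszul complex over $\R$ of the sequence $(1,\dots,1)$ of length $|I\setminus X|$. It is therefore acyclic unless $X=I$, in which case it is one-dimensional and lies in degree $|I|$. For $X=I$, we have $|Y|=d-j-|I|=\delta$, which leaves $\binom\ell\delta$ choices for $Y$. This proves the first part.

\paragraph{The complex $K$.}
Identify $K_{J'}=b_Ab_{J'}R_{\ell-|J'|}$ with $R_{\ell-|J'|}$ by dividing by $b_Ab_{J'}$. The inclusion $K_{J'}\subseteq K_{J'\setminus\{i\}}$ then becomes multiplication by $b_i$. So $K$ is the part of internal degree $\ell$ of the Koszul complex of $(b_i)_{i\in J}$ over $R=\R[w_0,\dots,w_j]$, where each exterior generator has internal degree $1$.

Suppose that $\delta=0$. The $j$ forms $b_i$, $i\in J$, are linearly independent, so the Koszul homology is $R/(b_i\colon i\in J)$, in homological degree $0$. This is a polynomial ring in one variable, and its part of degree $\ell$ is one-dimensional.

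Suppose that $\delta\geq1$. Then the forms $b_i$, $i\in J$, span $R_1$. An invertible linear substitution turns the sequence into $(w_0,\dots,w_j,0,\dots,0)$, with $\delta-1$ zeros. Its Koszul complex is the tensor product of the Koszul complex of $(w_0,\dots,w_j)$, whose homology is $\R$ in internal degree $0$, and of the exterior algebra $\Lambda(\R^{\delta-1})$ with zero differential. The part of internal degree $\ell$ of the homology is therefore $\Lambda^\ell(\R^{\delta-1})$, of dimension $\binom{\delta-1}{\ell}$. This proves the second part.\qed

\end{document}
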